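\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\tp}{^{\mathrm{top}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\sd}{\operatorname{Sd}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\cone}{\operatorname{cone}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{specialtheorem}{Theorem}
\renewcommand{\thespecialtheorem}{\Alph{specialtheorem}}
\newtheoremstyle{noname}{8pt}{8pt}{}{}{\bfseries}{.}{5pt}{\thmnumber{#2}\thmnote{.\ #3}}
\theoremstyle{noname}
\newtheorem{blanko}[lemma]{}

\begin{document}

\title{Polyhedral cones and the Q-construction}
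\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18N50, 19D06, 52B20, 55R45}

\begin{abstract}
We show that the decomposition space of lattice cones, in which a cone decomposes into a face and the quotient by that face, has the homotopy type of Quillen's Q-construction of the integers. The algebraic K-theory of $\Z$ is thus the K-theory of a M\"obius decomposition space. This is one case of a theorem that holds over every ordered field and after culf base change. For real cones, topologized by their realization spaces, we obtain real topological K-theory instead. The proofs rest on a d\'evissage theorem for edgewise subdivisions, in which the comma categories need only become contractible after stabilization. As an application we identify, away from small primes, the homology of the chain complex of lattice cones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
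\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Background}

\begin{blanko}[Decomposition spaces]
Decomposition spaces, or $2$-Segal spaces, were introduced by G\'alvez--Kock--Tonks~\cite{GKT1,GKT2} and Dyckerhoff--Kapranov~\cite{DK}. They are simplicial spaces in which an edge is an object to be decomposed and a $2$-simplex is a way of splitting its long edge in two. The theory has two main stocks of examples. Combinatorics supplies \emph{M\"obius} decomposition spaces, where each object has finitely many automorphisms and finitely many nondegenerate decompositions. Homological algebra supplies the Waldhausen constructions $S(\mathcal A)$ of exact categories. We write $S(R)$ when $\mathcal A$ consists of the finitely generated projective $R$-modules.
\end{blanko}

\begin{blanko}[Edgewise subdivision and culf maps]
Hackney and Kock~\cite{HK} proved that the culf maps into a Rezk complete decomposition space $X$ form an $\infty$-topos, that of presheaves on the edgewise subdivision $\sd X$. For $X=S(\mathcal A)$ this subdivision is Quillen's Q-construction~\cite[\S1.9]{Wa}. Their theorem therefore gives every such $X$ a Q-construction with an intrinsic meaning. The first homotopical invariant of the $\infty$-topos is its shape, the realization $|\sd X|\simeq|X|$.
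\end{blanko}

\begin{blanko}[K-theory]
When $X_0$ is contractible, the \emph{K-theory} of $X$ is the loop space $K(X)=\Omega|X|$. One would like to know how much of K-theory is present on the combinatorial side of the subject. Finite sets give the stable homotopy groups of spheres, by the Barratt--Priddy--Quillen theorem, and the Waldhausen construction of a finite field happens to be M\"obius. But $S(\Z)$ is far from M\"obius, since $\Z^2$ already has infinitely many automorphisms and infinitely many direct summands.
\end{blanko}

\begin{blanko}[Lattice cones]
A \emph{lattice cone} is a free abelian group $M$ of finite rank with a pointed, full-dimensional polyhedral cone $\sigma\subset M\otimes\Q$. Each face $\tau$ of $\sigma$ is a lattice cone, and so is the image $\sigma/\tau$ of $\sigma$ modulo the span of $\tau$. The comultiplication
\[
\sigma\longmapsto\sum_{\tau}\tau\otimes\sigma/\tau
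\]
underlies the local Euler--Maclaurin formula of Berline--Vergne~\cite{BV}, as Guo--Paycha--Zhang~\cite{GPZ} explained. (These authors represent quotients by orthogonal complements.) It comes from a M\"obius decomposition space $\Cone(\Z)$, whose $n$-simplices are lattice cones with a chain of faces $0=\tau_0\subset\dots\subset\tau_n=\sigma$.

A pointed cone is the cone over a polytope, and its quotients by rays are the cones over the vertex figures. Over $\R$, polytopes of a fixed combinatorial type vary in a realization space. Taking this topology into account gives a decomposition space $\Cone\tp$.
\end{blanko}

\subsection*{Contributions of this paper}

We determine the homotopy types of these two decomposition spaces.

\begin{specialtheorem}[Corollary~\ref{cor:rings}]\label{A}
Forgetting the cone gives an equivalence $|\Cone(\Z)|\simeq|S(\Z)|$. Hence there is an equivalence of infinite loop spaces
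\[
K(\Cone(\Z))\simeq K(\Z).
\]
\end{specialtheorem}

\begin{specialtheorem}[Theorem~\ref{thm:top}]\label{B}
We have $|\Cone\tp|\simeq U/O$, and there is an equivalence of infinite loop spaces
\[
K(\Cone\tp)\simeq\Z\times BO .
\]
\end{specialtheorem}

The cones generated by a basis of the lattice form a copy of the decomposition space of finite sets. So the standard maps $QS^0\to K(\Z)\to\Z\times BO$ arise by passing from smooth cones to lattice cones to real cones.

Theorem~\ref{A} is a special case of the next result. For an ordered field $F$, cones in $F$-vector spaces form a decomposition space $\Cone(F)$ over $S(F)$. By the Hackney--Kock theorem, a culf map $Y\to S(F)$ amounts to a kind of structure on vector spaces that passes to subquotients, such as a lattice or an inner product. We ask in addition that such structures have direct sums, and then call $Y$ a \emph{decomposition monoid} (see~\ref{monoids}).

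\begin{specialtheorem}[Theorem~\ref{thm:main}]\label{C}
Let $F$ be an ordered field, and let $Y\to S(F)$ be a culf map of decomposition monoids whose image contains a nonzero vector space. Then the projection
\[
Y\times_{S(F)}\Cone(F)\longrightarrow Y
\]
induces an equivalence on realizations.
\end{specialtheorem}

This gives polyhedral models for the K-theory of every regular noetherian domain whose fraction field can be ordered.

The projection in Theorem~\ref{C} is not culf, because most subspaces are not spanned by a face. Quillen's Theorem~A does not apply to its edgewise subdivision either: the comma category over a line is a circle. We use the following substitute.

\begin{specialtheorem}[Theorem~\ref{thm:dev}]\label{D}
Let $f\colon X\to Y$ be a map from a Rezk complete decomposition space to a decomposition monoid, and let $\ell$ be an edge of $Y$. If the space $\colim_n|\sd f\downarrow(e\oplus\ell^{\oplus n})|$ is contractible for every edge $e$, then $|X|\to|Y|$ is an equivalence.
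\end{specialtheorem}

Theorem~\ref{D} is formal, and the work lies in verifying its hypothesis. In our situation the comma category over $V$ is the poset of all polyhedral cones in $V$, pointed or not. Its pointed cones all lie above the zero cone. We show that, given enough extra dimensions, any compact family of cones can be deformed into pointed ones. Each cone is truncated to a polytope, and the different truncations are joined by a Cayley construction (Section~\ref{sec:cayley}). For Theorem~\ref{B} this must be done without letting any combinatorial type jump, which requires a general position argument (Section~\ref{sec:general}).

Since lattice cones have finite automorphism groups, Theorem~\ref{A} has an elementary homological consequence. Let $L_d$ be the $\Z[\frac12]$-module spanned by the isomorphism classes of oriented $d$-dimensional lattice cones, with reversal of orientation acting by $-1$, and put
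\begin{equation}\label{eq:diff}
\partial[\sigma]=\sum_{\text{rays }\rho}[\sigma/\rho]+(-1)^d\sum_{\text{facets }\tau}[\tau].
\end{equation}

\begin{specialtheorem}[Theorem~\ref{thm:complex} \& Corollary~\ref{cor:complex}]\label{E}
After inverting $(n+2)!$, the group $H_n(L)$ is the $n$th homology group of the Q-construction of $\Z$. The algebra $H_*(L\otimes\Q)$ is free graded-commutative on one generator in each of the degrees $1,6,10,14,\dots$, and $H_{23}(L)$ has an element of order $691$.
\end{specialtheorem}

We compute no new K-groups of rings. The information flows from K-theory to the combinatorics of cones.

\subsection*{Motivation and related work}

\begin{blanko}[K-theory in combinatorics]
Eppolito--Jun--Szczesny~\cite{EJS} defined the K-theory of matroids and showed that it contains the stable homotopy groups of spheres. See Haesemeyer--Weibel~\cite{HW} and Wittich~\cite{Wi} for recent work. Brown--Chan--Galatius--Payne~\cite{BCGP} map a cubical space of graphs to $|S(\Z)|$ in order to study the rank filtration; see also Patzt--Willwacher~\cite{PW}. That space has the rational homology of a circle and a point, whereas cones recover the whole integral homotopy type. The differential~\eqref{eq:diff} is an analogue of the deletion and contraction differentials in the matroid complexes of Bruce--Bucciarelli--Zacovic~\cite{BBZ}. The polyhedral K-theory of Bruns--Gubeladze~\cite{BG} is a different construction, which attaches groups to a ring and one fixed polytope.
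\end{blanko}

\begin{blanko}[Realization spaces]
By the universality theorems of Mn\"ev and Richter-Gebert, the realization space of a polytope can have the homotopy type of any finite complex, already in dimension four~\cite{RZ}. The space $|\Cone\tp|$ is assembled from all realization spaces by gluing along faces and vertex figures. Theorem~\ref{B} says that the result has the $8$-periodic homotopy groups of $U/O$, however complicated the pieces are.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable d\'evissage}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{blanko}[Conventions and setting]
We use $\infty$-categorical language as in~\cite{HK}. Limits and colimits of spaces are homotopy limits and colimits, and $|X|$ is the colimit of the simplicial space $X$. For an $\infty$-category or a topological poset, $|{-}|$ is applied to the nerve. A \emph{weak equivalence} is a map inverted by $|{-}|$. Two continuous monotone maps $f\le g$ of topological posets induce homotopic maps.

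A \emph{decomposition space} is a simplicial space that takes active--inert pushouts to pullbacks. It is \emph{Rezk complete} if $s_0$ identifies its vertices with its invertible edges. A simplicial map is \emph{culf} if it is cartesian on the active maps $[1]\to[n]$.
\end{blanko}

\begin{blanko}[Edgewise subdivision]\label{recall}
We have $(\sd X)_n=X_{2n+1}$, and a $3$-simplex of $X$ is an arrow of $\sd X$ from its middle edge to its long edge. The functor $\sd$ preserves limits, and $|\sd X|\simeq|X|$ naturally~\cite{Se}. We need three results from~\cite{HK}.
\begin{enumerate}
\item If $X$ is a Rezk complete decomposition space, then $\sd X$ is a Rezk complete Segal space, that is, an $\infty$-category \cite[Proposition~9.12]{HK}. (The Segal condition is due to Bergner et al.~\cite{BOORS}.)
\item If moreover $Y\to X$ is culf, then $Y$ is a Rezk complete decomposition space \cite[Proposition~9.10]{HK}.
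\item The functor $\sd$ identifies culf maps over $X$ with right fibrations over $\sd X$ \cite[Theorem~C]{HK}.
\end{enumerate}
For a map $f\colon X\to Y$ of Rezk complete decomposition spaces and an edge $e$ of $Y$, put
\[
\sd f\downarrow e=\sd X\times_{\sd Y}(\sd Y)_{/e}.
\]
\end{blanko}

\begin{lemma}\label{lem:stab}
Let $\mathcal Q$ be a small $\infty$-category with an endofunctor $s$ and a natural transformation $\eta\colon\mathrm{id}\Rightarrow s$. For a functor $\Phi$ from $\mathcal Q$ to spaces, put
\[
\Phi^\infty(e)=\colim\big(\Phi(e)\xrightarrow{\eta_e}\Phi(se)\xrightarrow{\eta_{se}}\Phi(s^2e)\to\cdots\big).
\]
If $\Phi\to\Psi$ induces an equivalence $\Phi^\infty\to\Psi^\infty$, then it induces an equivalence $\colim\Phi\to\colim\Psi$.
\end{lemma}

\begin{proof}
The natural map $\Phi\to\Phi^\infty$ is an equivalence when $\Phi$ is constant. Applying $(-)^\infty$ to the universal cocone $\Phi\to\colim\Phi$ therefore factors this cocone through $\Phi^\infty$. This exhibits $\colim\Phi$ as a retract of $\colim\Phi^\infty$, naturally in $\Phi$. The map in question is thus a retract of an equivalence.
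\end{proof}

\begin{blanko}[Remark]
Retract arguments of this kind are familiar from symmetric spectra, where $\pi_*$-isomorphisms are stable equivalences~\cite{HSS}, and from functor homology~\cite{DV}.
\end{blanko}

\begin{blanko}[Decomposition monoids]\label{monoids}
A \emph{decomposition monoid} is a Rezk complete decomposition space $Y$, with $Y_0$ contractible, together with a monoid structure $(\oplus,0)$ in simplicial spaces. We do not require $\oplus$ to be culf, so Waldhausen constructions are examples. The $\infty$-category $\sd Y$ is then monoidal. For an edge $\ell$, the $3$-simplex $s_0s_0\ell$ is an arrow $0\to\ell$ of $\sd Y$, and it gives natural maps $e\to e\oplus\ell$. In a Waldhausen construction these are the inclusions of the first summand.
\end{blanko}

\begin{theorem}[Theorem~\ref{D}]\label{thm:dev}
Let $f\colon X\to Y$ be a map from a Rezk complete decomposition space to a decomposition monoid, and let $\ell\in Y_1$. If $\colim_n|\sd f\downarrow(e\oplus\ell^{\oplus n})|$ is contractible for all $e\in Y_1$, then $f$ is a weak equivalence.
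\end{theorem}

\begin{proof}
The functor $\Phi(e)=|\sd f\downarrow e|$ is the left Kan extension of the terminal functor along $\sd f$. So the map $\Phi\to1$ induces $|\sd X|\to|\sd Y|$ on colimits. Apply Lemma~\ref{lem:stab} with $s=-\oplus\ell$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cones and the Waldhausen construction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{blanko}[Cones]\label{cones}
Let $F$ be an ordered field and $V$ a finite-dimensional $F$-vector space. A \emph{cone} $C\subset V$ is the set of nonnegative combinations of finitely many vectors. We write $\spn C$ for its span, $\lin C=C\cap-C$ for its lineality space, and $C^\vee$ for the cone of covectors that are nonnegative on $C$. The \emph{faces} of $C$ are the cones $C\cap\ker\xi$ with $\xi\in C^\vee$. We call $C$ \emph{pointed} if $\lin C=0$, and \emph{proper} if also $\spn C=V$. Elementary facts about faces (see~\cite{Z}) hold over every ordered field, and we use them freely.

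Write $G\le C$ if $G=\beta+\spn\alpha$ for faces $\alpha\subset\beta$ of $C$. In that case
\[
\beta=C\cap\spn G\ \text{ spans }\spn G,\qquad\alpha=C\cap\lin G\ \text{ spans }\lin G,
\]
and $\gamma\mapsto\gamma+\spn\alpha$ is a bijection from the faces of $C$ between $\alpha$ and $\beta$ to the faces of $G$. It follows that $\le$ is a partial order. We denote the poset of all cones in $V$ by $\CC(V)$. Each subposet $\CC(V)_{\le C}$ is finite, and $0\le C$ exactly when $C$ is pointed.
\end{blanko}

\begin{blanko}[The decomposition space of cones]
An $n$-simplex of $S(F)$ is a flag $0=V_0\subset\dots\subset V_n$ with chosen subquotients. An $n$-simplex of $\Cone(F)$ is such a flag with a \emph{compatible} proper cone in $V_n$, meaning that each $V_i$ is spanned by a face $\tau_i$. Each subquotient $V_j/V_i$ then carries the proper cone $\tau_j/\tau_i$. This makes $\Cone(F)$ a simplicial groupoid, with a forgetful map
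\[
\phi\colon\Cone(F)\longrightarrow S(F).
\]
Products of cones make $\phi$ a map of commutative monoids.
\end{blanko}

\begin{blanko}[The topological case]\label{topcase}
For $F=\R$, partition $\CC(V)$ according to the dimension of the lineality space and the isomorphism type of the face lattice. Give each part the Hausdorff metric of the intersections with a unit ball, and let $\CC\tp(V)$ be the disjoint union of the parts.

We define $\phi\tp\colon\Cone\tp\to S\tp$ by replacing flags and cones with continuous families over the topological simplices $\Delta^p$, and realizing in the $p$-direction. Thus $S\tp_n$ is a disjoint union of classifying spaces of parabolic subgroups of the Lie groups $GL_d(\R)$. The map $\Cone\tp_n\to S\tp_n$ is the associated bundle whose fibre is the space of compatible proper cones.

A parabolic subgroup deformation retracts onto a product of orthogonal groups, so $S\tp$ is the bar construction of $\coprod_dBO(d)$. Group completion and Bott periodicity give $\Omega|S\tp|\simeq\Z\times BO$ and $|S\tp|\simeq U/O$.

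From now on, the \emph{discrete case} refers to $\phi$ over an arbitrary ordered field, and the \emph{topological case} refers to $\phi\tp$. We drop the superscript in statements that cover both.
\end{blanko}

\begin{lemma}\label{lem:cover}
Locally on $\CC\tp(V)$, the finite posets $\CC(V)_{\le C}$ can be identified with a fixed poset in such a way that each element is a continuous function of $C$.
\end{lemma}

\begin{proof}
The spaces $\lin C$ and $\spn C$ have locally constant dimension, so they vary continuously. Passing to a cross-section in $\spn C/\lin C$, we have to compare a full-dimensional polytope $P$ with a nearby polytope $P'$ of the same combinatorial type. There is a vertex of $P'$ near each vertex of $P$, and a facet hyperplane of $P'$ near each facet hyperplane of $P$. By counting, these correspondences are bijective. Non-incidence is an open condition and the numbers of incidences agree, so incidence is preserved too. This identifies the face lattices, with continuously varying faces, and hence the cones $\beta+\spn\alpha$ vary continuously.
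\end{proof}

\begin{lemma}\label{lem:decomp}
In both cases, $\Cone$ is a decomposition monoid.
\end{lemma}

\begin{proof}
The fibre of an active face map over a simplex is the finite set of ways to insert further faces into the given chain. In the topological case this holds by Lemma~\ref{lem:cover}. Degeneracy maps are inclusions of the components where consecutive faces agree. By~\ref{cones}, the faces between $\tau_i$ and $\tau_j$ correspond to the faces of $\tau_j/\tau_i$. So each active--inert square induces bijections on the fibres of its active maps, and is a pullback. Dimension is additive on $2$-simplices, so an invertible edge is a zero cone. The zero cones form a contractible component, which gives Rezk completeness.
\end{proof}

\begin{lemma}\label{lem:comma}
In both cases, $\sd\phi\downarrow V$ is the nerve of $\CC(V)$, compatibly with the inclusions $V\subset V\oplus V'$.
\end{lemma}

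\begin{proof}
The $n$-simplices of $(\sd S)_{/V}$ form the space of flags
\[
A_n\subset\dots\subset A_0\subset B_0\subset\dots\subset B_n\subset V,
\]
which is a set in the discrete case and a disjoint union of flag manifolds in the topological case. Pulling back the bundle $\Cone_{2n+1}\to S_{2n+1}$ adds a compatible proper cone in $B_n/A_n$. Let $C_n$ be its preimage in $B_n$, and put $C_i=(C_n\cap B_i)+A_i$. By~\ref{cones}, this identifies the pullback with the space of chains $C_0\le\dots\le C_n$. The flag is recovered as $A_i=\lin C_i$ and $B_i=\spn{C_i}$.
\end{proof}

\begin{blanko}[Warning]
The posets $\CC(V)$ are not contractible in general. In $\CC(F)$ each of the two half-lines lies above both $0$ and $F$, so $|\CC(F)|$ is a circle.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cayley construction}\label{sec:cayley}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $V$, and adjoin new basis vectors $e_1,e_2,\dots$ to it.

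\begin{blanko}[Marked chains]
A \emph{window} is a polytope of the form $\{v\in V: u_m(v)\ge-1\text{ for all }m\}$, where the $u_m$ are finitely many covectors that positively span $V^*$. Every vector has a positive multiple in every window.

A \emph{marked chain} $k$ is a finite nonempty set of triples $(i,C_i,W_i)$, where the labels $i$ are distinct positive integers, the cones $C_i\in\CC(V)$ are pairwise comparable (possibly equal), and the $W_i$ are windows. We write $i\in k$ for its labels, and $\min k$ and $\max k$ for its least and greatest cone. The notation $j\subset k$ refers to a nonempty subset. We write $F^k$ for the span of the $e_i$ with $i\in k$, and $F^k_+$ for the cone they generate.

For $G\le\min k$, define polytopes and a cone by
\[
P_i(G)=C_i\cap\spn G\cap W_i,\qquad D(G,k)=\cone\{e_i+v: i\in k,\ v\in P_i(G)\}.
\]
The polytope $P_i(G)$ contains $0$ and generates the cone $C_i\cap\spn G$. By~\ref{cones} it is contained in $G$, it spans $\spn G$, and
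\begin{equation}\label{eq:tangent}
\cone P_i(G)+\lin G=G.
\end{equation}
\end{blanko}

\begin{blanko}[Remark]
The cone $D(G,k)$ is the cone over the Cayley embedding of the polytopes $P_i(G)$, a standard tool in the study of Minkowski sums; see Huber--Rambau--Santos~\cite{HRS}.
\end{blanko}

\begin{lemma}\label{lem:cayley}
Let $k$ be a marked chain and $G\le\min k$.
\begin{enumerate}
\item[(a)] The cone $D(G,k)$ is pointed.
\item[(b)] If $H\le G$ and $j\subset k$, then $D(H,j)$ is a face of $D(G,k)$.
\item[(c)] If $j\subset k$, then $G+F^j+F^k_+\le D(G,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum of the new coordinates is $1$ on every generator.

(b) The cone $D(G,j)$ is the face of $D(G,k)$ on which the new coordinates outside $j$ vanish. Choose $\xi\in G^\vee$ cutting out the face $G\cap\spn H$ of $G$. Since $P_i(G)\subset G$, the covector $\xi$ is nonnegative on $P_i(G)$, and it vanishes there exactly on $P_i(G)\cap\spn H=P_i(H)$. Extended by $\xi(e_i)=0$, it cuts out $D(H,j)$ as a face of $D(G,j)$.

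(c) Put $A=\lin G$, so that $A\le G$. By (b), $D(A,j)$ is a face of $D(G,k)$. It spans $A+F^j$, because each $P_i(A)$ contains $0$ and spans $A$. It therefore suffices to prove
\[
D(G,k)+A+F^j=G+F^j+F^k_+ .
\]
The left side is contained in the right side, since $P_i(G)\subset G$. Conversely, the left side contains $e_i$ for all $i\in k$. For $i\in j$ it also contains $-e_i$, hence $P_i(G)$, and hence $G$ by~\eqref{eq:tangent}. Such an $i$ exists because $j$ is nonempty.
\end{proof}

\begin{blanko}[The zigzag]\label{zigzag}
Consider the triples $(G,j,k)$ with $k$ a marked chain, $j\subset k$ and $G\le\min k$. Order them by
\[
(G,j,k)\le(G',j',k')\iff G\le G'\ \text{ and }\ j'\subset j\subset k\subset k'.
\]
To each triple we attach six cones:
\begin{equation}\label{eq:zigzag}
\max k\ \ge\ G\ \le\ G+F^k_+\ \ge\ G+F^j+F^k_+\ \le\ D(G,k)\ \ge\ 0.
\end{equation}
The last two inequalities are parts (c) and (a) of Lemma~\ref{lem:cayley}. The second and third hold because $\le$ is compatible with products of cones and $F^j_+$ is a face of $F^k_+$. All six cones are monotone functions of the triple. For $D(G,k)$ this is part (b) of the lemma, and for the others it is immediate.
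\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General position}\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section concerns the topological case. There $D(G,k)$ may change its combinatorial type as the cones move, so we have to restrict the marked chains. In the discrete case we declare every marked chain to be steady, and the two results below are trivially true.

\begin{blanko}[Steady chains]\label{steady}
Write $P^\xi$ for the face of a polytope $P$ on which the covector $\xi$ is minimal. The \emph{joint faces} of a finite tuple of polytopes $(P_i)$ are the tuples $(P_i^\xi)$. They correspond to the faces of the Minkowski sum $\sum P_i$.

Suppose the tuple depends on a parameter $x$. We call it \emph{steady} at $x_0$ if, near $x_0$, the vertices of each $P_i$ can be enumerated by continuous functions of $x$ so that the set of joint faces, recorded by vertex indices, is independent of $x$.

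By Lemma~\ref{lem:cover}, a small motion of $\max k$ in $\CC\tp(V)$ carries along all the cones below it. We keep labels and windows fixed during such motions. A marked chain $k$ is \emph{steady} if, for every $j\subset k$, the tuple $(P_i(\min j))_{i\in j}$ is steady as a function of $\max j$. This is an open condition, and it is inherited by subsets of $k$.
\end{blanko}

\begin{lemma}\label{lem:cont}
Let $k$ be steady and $G\le\min k$. As $\max k$ moves, the tuple $(P_i(G))_{i\in k}$ is steady, and $D(G,k)$ varies continuously with constant combinatorial type.
\end{lemma}

\begin{proof}
Put $G'=\min k$. By the proof of Lemma~\ref{lem:cayley}(b), $(P_i(G))$ is a joint face of the steady tuple $(P_i(G'))$. A vertex of $P_i(G')$ outside $\spn G$ stays outside under small motions, and the face $P_i(G)$ always has the dimension of $\spn G$. So its set of vertex indices is locally constant. The joint faces of $(P_i(G))$ are the joint faces of $(P_i(G'))$ contained in it, which proves the first claim.

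The rays of $D(G,k)$ are generated by the vectors $e_i+v$, with $v$ a vertex of $P_i(G)$. Its nonzero faces are generated by the sets $\bigcup_{i\in j}(e_i+P_i(G)^\xi)$, for $j\subset k$ and $\xi\in V^*$. This proves the second claim.
\end{proof}

\begin{prop}\label{prop:generic}
Let $G$ be a cone, and let $k_1,\dots,k_r$ (with $r\ge0$) be steady chains such that $G\le\min k_a$ for all $a$. Let $i$ be a label that occurs in none of them. Then there is a window $W$ such that $\{(i,G,W)\}$ and all the $k_a\cup\{(i,G,W)\}$ are steady.
\end{prop}

\begin{proof}
We take $W=\{u_0,\dots,u_d\ge-1\}$, where $d=\dim V$ and $u=(u_m)$ lies in the nonempty open set of positively spanning tuples. Put $P'=G\cap W$. We need $P'$ to be steady by itself, and steady together with $(P_{i'}(G))_{i'\in j}$ for each of the finitely many $j\subset k_a$. We show that each requirement holds for $u$ outside a proper algebraic subset.

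Let $x$ be the relevant parameter and $x_0$ its given value. Near $x_0$, identify the spaces $\spn G$ continuously with a fixed space $B$. The $u_m$ then become continuous functions with values in $B^*$, and we form $G^\vee$ in $B^*$. Relative interiors are denoted by $(-)^\circ$.

\emph{Step 1: the polytope $P'$.} For a face $\gamma$ of $G$ and $M\subset\{0,\dots,d\}$, put
\[
P'_{\gamma,M}=\{v\in\gamma^\circ: u_m(v)=-1\text{ for }m\in M,\ \ u_m(v)>-1\text{ for }m\notin M\}.
\]
The nonempty sets among these are the relative interiors of the faces of $P'$. For generic $u$ the following holds at $x_0$: if the equations $u_m=-1$ $(m\in M)$ have a solution in $\spn\gamma$, then these $u_m$ are linearly independent on $\spn\gamma$. Hence a set $P'_{\gamma,M}$ that is nonempty at $x_0$ is nonempty nearby.

Conversely, suppose it is nonempty along a sequence $x\to x_0$. By compactness we get a point of some $P'_{\gamma',M'}$ at $x_0$, with $\gamma'\subset\gamma$ and $M'\supset M$. Add a small vector of $\gamma^\circ$ to this point. By independence, we can then adjust the values of the $u_m$ $(m\in M')$ by a small vector of $\spn{\gamma'}$ so as to land in $P'_{\gamma,M}$. So the face lattice of $P'$ is locally constant. Its vertices solve nondegenerate linear systems, and therefore vary continuously. Thus $P'$ is steady.

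\emph{Step 2: normal fans.} Fix $j$. Let $\Sigma$ and $\Sigma'$ be the normal fans in $B^*$ of $\sum_{i'\in j}P_{i'}(G)$ and of $P'$. By Lemma~\ref{lem:cont} and Step~1, both have constant combinatorics and continuously varying rays. Joint faces of the enlarged tuple correspond to pairs $(\sigma,\sigma')\in\Sigma\times\Sigma'$ whose relative interiors meet. We must show that this set of pairs is constant near $x_0$.

The normal cone of $P'_{\gamma,M}$ is $\tau+\cone\{u_m:m\in M\}$, where $\tau$ is the face of $G^\vee$ dual to $\gamma$. The cones with $M=\emptyset$ are exactly the faces of $G^\vee$. By~\eqref{eq:tangent}, $G^\vee$ is also the normal cone of each $P_{i'}(G)$ at its face $P_{i'}(\lin G)$. So $G^\vee$ and its faces belong to both fans, for all $x$. If $\sigma$ or $\sigma'$ is one of these common cones, then the relative interiors meet precisely when $\sigma=\sigma'$, independently of $x$. We may therefore assume that neither is a face of $G^\vee$.

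\emph{Step 3: transversality.} For generic $u$ the following holds at $x_0$, for all $\sigma\in\Sigma$, all faces $\tau$ of $G^\vee$ and all $M$: the images of the $u_m$ $(m\in M)$ in $B^*/(\spn\sigma+\spn\tau)$ are independent or spanning. Suppose that $\sigma'=\tau+\cone\{u_m:m\in M\}$ with $M\neq\emptyset$, and that $\sigma^\circ$ meets $\sigma'^\circ$ at $x_0$. Then these images are dependent, so they span. The cone $\sigma-\sigma'$ thus spans $B^*$ and has $0$ in its relative interior $\sigma^\circ-\sigma'^\circ$. We conclude that
\begin{equation}\label{eq:trans}
\sigma-\sigma'=B^*.
\end{equation}
Condition~\eqref{eq:trans} is open in $x$, and it implies that the relative interiors meet. So pairs that meet at $x_0$ also meet nearby.

Suppose finally that $\sigma^\circ$ meets $\sigma'^\circ$ along a sequence $x\to x_0$. Put $\rho=\sigma\cap\sigma'\cap G^\vee$. This is a proper face of both cones, determined by the combinatorics of the two fans. The common points of $\sigma^\circ$ and $\sigma'^\circ$ are nonzero modulo $\spn\rho$, and the images of $\sigma$ and $\sigma'$ modulo $\spn\rho$ are continuously varying pointed cones. Normalizing and passing to a limit, we find that these images share a nonzero vector at $x_0$.

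Lift this vector to $\sigma$ and to $\sigma'$. The lifts differ by an element of $\spn\rho=\rho-\rho$, so adding elements of $\rho$ makes them equal. We obtain $\xi\in\sigma\cap\sigma'$ with $\xi\notin\spn\rho$, and hence $\xi\notin G^\vee$. Let $\sigma_1\subset\sigma$ and $\sigma_1'\subset\sigma'$ be the faces containing $\xi$ in their relative interiors. Since $\sigma'_1$ is not a face of $G^\vee$, the pair $(\sigma_1,\sigma_1')$ satisfies~\eqref{eq:trans} at $x_0$. Then so does $(\sigma,\sigma')$, and $\sigma^\circ$ meets $\sigma'^\circ$ at $x_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorems via stable contractibility}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We treat the two cases together again. Let $\TT$ be the poset of those triples $(G,j,k)$ of~\ref{zigzag} for which $k$ is steady. In the topological case, the cones in a triple carry the topology of $\CC\tp(V)$, while labels and windows are discrete. Define
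\[
\mu\colon\TT\longrightarrow\CC(V),\qquad\mu(G,j,k)=\max k.
\]

\begin{lemma}\label{lem:fibre}
For every $C\in\CC(V)$, the discrete poset $\TT_C=\{t\in\TT:\mu(t)\le C\}$ is contractible.
\end{lemma}

\begin{proof}
Consider the projection $\TT_C\to\CC(V)_{\le C}$ given by $(G,j,k)\mapsto G$. Its target has a greatest element. By Quillen's Theorem~A~\cite{Q}, it suffices to show that for each $G\le C$ the subposet of triples $(H,j,k)$ with $H\ge G$ is contractible. The inequality $(G,j,k)\le(H,j,k)$ deforms this subposet onto the fibre over $G$. That fibre is $\sd Z$, where $Z$ is the poset of steady chains whose cones lie between $G$ and $C$, ordered by inclusion.

Steadiness is inherited by subsets, so $Z$ is the poset of simplices of a simplicial complex. By Proposition~\ref{prop:generic}, this complex is nonempty and each of its finite subcomplexes can be coned off with a new vertex $(i,G,W)$. Hence $Z$ is contractible, and so is $\sd Z$.
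\end{proof}

\begin{lemma}\label{lem:mu}
The map $\mu$ is a weak equivalence.
\end{lemma}

\begin{proof}
In the discrete case this follows from Lemma~\ref{lem:fibre} and Quillen's Theorem~A. In the topological case we follow Quillen's proof of that theorem. Let $N_q$ be the space of chains $C_0\le\dots\le C_q$ in $\CC(V)$, and put
\[
E_{p,q}=\{(t_0\le\dots\le t_p;\ C_0\le\dots\le C_q): t_a\in\TT,\ \mu(t_p)\le C_0\}.
\]
The augmentation of $E_{p,\bullet}$ to the $p$-simplices of $\TT$ has an extra degeneracy. So do both augmentations of the analogous bisimplicial space for the identity of $\CC(V)$. Comparing the two bisimplicial spaces, it suffices to show that $|E_{\bullet,q}|\to N_q$ is an equivalence for each $q$.

We use the following theorem of Lurie~\cite[Theorem~A.3.1]{HA}. Let $(O_t)$ be a diagram of open subsets of a space $O$, indexed by a small category. If for each point of $O$ the full subcategory of those $t$ with $O_t$ containing the point is weakly contractible, then $\colim_tO_t\simeq O$.

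Call an open set $O\subset N_q$ \emph{small} if the posets $\CC(V)_{\le C_0}$ can be trivialized over $O$ as in Lemma~\ref{lem:cover}. Over such an $O$, the triples with $\max k\le C_0$, steady or not, form a fixed poset. For $t$ in this poset, let $O_t\subset O$ be the set where $t$ is steady. By~\ref{steady} it is open, and $O_{t'}\subset O_t$ for $t\le t'$. The part of $E_{p,q}$ over $O$ is $\coprod_{t_0\le\dots\le t_p}O_{t_p}$, so its realization in the $p$-direction is $\colim_tO_t$. At a given point the relevant subposet is $\TT_{C_0}$. By Lemma~\ref{lem:fibre} and Lurie's theorem, the colimit is $O$.

The small open sets containing a given point form a cofiltered poset. By Lurie's theorem again, $N_q$ is the colimit of its small open sets, and each $E_{p,q}$ is the colimit of their preimages. Since colimits commute, $|E_{\bullet,q}|\simeq N_q$.
\end{proof}

\begin{prop}\label{prop:contractible}
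In both cases, $\colim_N|\CC(V\oplus F^N)|$ is contractible for every $V$.
\end{prop}

\begin{proof}
Let $\TT^N\subset\TT$ be the open and closed subposet where all labels are at most $N$. The six cones in~\eqref{eq:zigzag} define monotone maps $\TT^N\to\CC(V\oplus F^N)$. They are continuous; for $D(G,k)$ this is Lemma~\ref{lem:cont}. The first is $\mu$ followed by the inclusion, and the last is constant. Hence the composite
\[
|\TT^N|\xrightarrow{\ \mu\ }|\CC(V)|\longrightarrow|\CC(V\oplus F^N)|
\]
is nullhomotopic. By Lemma~\ref{lem:mu}, any map from a finite complex to $|\CC(V)|$ lifts up to homotopy to $|\TT|$, and so to some $|\TT^N|$. It therefore becomes null in the colimit. The same applies with $V\oplus F^{N'}$ in place of $V$, for any $N'$, and the colimit is nonempty.
\end{proof}

\begin{theorem}[Theorem~\ref{C}]\label{thm:main}
Let $F$ be an ordered field and $p\colon Y\to S(F)$ a culf map of decomposition monoids. Suppose that $p(\ell)\ne0$ for some $\ell\in Y_1$. Then
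\[
f\colon Y\times_{S(F)}\Cone(F)\longrightarrow Y
\]
is a weak equivalence.
\end{theorem}

\begin{proof}
The source is culf over $\Cone(F)$, so it is a Rezk complete decomposition space by Lemma~\ref{lem:decomp} and~\ref{recall}(2). By~\ref{recall}(3), $\sd p$ is a right fibration, and hence $(\sd Y)_{/e}\simeq(\sd S(F))_{/pe}$ for every edge $e$. Since $\sd$ preserves pullbacks, Lemma~\ref{lem:comma} gives
\[
\sd f\downarrow e\ \simeq\ \sd\phi\downarrow pe\ \simeq\ \CC(pe).
\]
The arrow $e\to e\oplus\ell$ corresponds to the inclusion $pe\subset pe\oplus p\ell$. As $p\ell\neq0$, Proposition~\ref{prop:contractible} supplies the hypothesis of Theorem~\ref{thm:dev}.
\end{proof}

If $p$ is a map of commutative monoids, then so is $f$, and the equivalence is one of infinite loop spaces.

\begin{cor}[Theorem~\ref{A}]\label{cor:rings}
Let $R$ be a noetherian domain with ordered fraction field $F$. Let $\Cone(R)$ be the decomposition space of finitely generated torsion-free $R$-modules $M$ with a proper cone in $M\otimes_RF$. Then $K(\Cone(R))$ is the K-theory $G(R)$ of finitely generated $R$-modules. If $R$ is regular, it is $K(R)$.
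\end{cor}

\begin{proof}
Let $Y$ be the Waldhausen construction of the exact category of finitely generated torsion-free modules. Submodules of $M$ with torsion-free quotient correspond bijectively to subspaces of $M\otimes_RF$, so $Y\to S(F)$ is culf. The pullback in Theorem~\ref{thm:main} is $\Cone(R)$, and we get $|\Cone(R)|\simeq|Y|$. Quillen's resolution theorem~\cite[\S4]{Q} gives $K(Y)\simeq G(R)$, and $G(R)\simeq K(R)$ when $R$ is regular. For $R=\Z$ we have $Y=S(\Z)$.
\end{proof}

An automorphism of a lattice cone is determined by how it permutes the primitive generators of the rays, and a cone has finitely many strict chains of faces. So $\Cone(\Z)$ is indeed M\"obius in the sense of~\cite{GKT2}.

\begin{blanko}[Example: spherical polytopes]
Take $F=\R$, regarded as a discrete field. Inner products pass to subquotients, and so define a culf map $Y\to S(\R)$. A flag in a Euclidean space is an orthogonal decomposition, so $Y$ is the bar construction of $\coprod_dBO(d)^\delta$. The pullback in Theorem~\ref{thm:main} consists of convex spherical polytopes up to isometry, decomposed into a face and its link as in the Dehn invariant. Its K-theory is therefore $\Z\times(BO^\delta)^+$. No scissors relations are imposed here. For a relation between Dehn invariants and the homology of orthogonal groups when they are imposed, see Campbell--Zakharevich~\cite{CZ}.
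\end{blanko}

\begin{theorem}[Theorem~\ref{B}]\label{thm:top}
The map $\phi\tp\colon\Cone\tp\to S\tp$ is a weak equivalence. Hence $|\Cone\tp|\simeq U/O$, and $K(\Cone\tp)\simeq\Z\times BO$ as infinite loop spaces.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:dev} with $\ell=\R$, using Lemma~\ref{lem:comma} and Proposition~\ref{prop:contractible}. The target was identified in~\ref{topcase}, and $\phi\tp$ is a map of commutative monoids.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex of lattice cones}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{blanko}[Orientations]
An orientation of a cone is an orientation of its span; for the zero cone it is a sign. In~\eqref{eq:diff} we orient $\sigma/\rho$ so that a generator of $\rho$ followed by a positive basis of the quotient is positive. We orient a facet $\tau$ so that a positive basis of $\spn\tau$ followed by a vector of $\sigma\setminus\tau$ is positive. The two sums in~\eqref{eq:diff} define commuting operators. Each has square zero, because every interval of length two in a face lattice has two middle elements, which contribute with opposite signs. So $\partial^2=0$.
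\end{blanko}

\begin{theorem}[Theorem~\ref{E}]\label{thm:complex}
Let $n\ge0$ and $\Lambda=\Z[1/(n+2)!]$. Then
\[
H_n(L\otimes\Lambda)\cong H_n(|S(\Z)|;\Lambda).
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:rings} we may replace $S(\Z)$ with $X=\Cone(\Z)$. Let $X^d\subset X$ consist of the simplices whose long edge has dimension at most $d$. For $d\ge1$,
\[
|X^d|/|X^{d-1}|\simeq\bigvee_{\dim\sigma=d}(S_\sigma)_{h\mathrm{Aut}(\sigma)},
\]
where the wedge is over isomorphism classes and the homotopy orbits are pointed. Here $S_\sigma$ is the nerve of the face lattice of $\sigma$, modulo the chains that miss $0$ or $\sigma$. It is homotopy equivalent to the double suspension of the proper part of that lattice, and hence to $S^d$. In particular $|X^{n+1}|\to|X|$ is an isomorphism on $H_n$.

For oriented $\sigma$, let $z_\sigma$ be the signed sum of the complete flags of faces $\tau_0\subset\dots\subset\tau_d$. The sign of a flag is that of any basis $(v_i)$ with $v_i\in\tau_i\setminus\tau_{i-1}$. The inner face maps vanish on $z_\sigma$, and $z_\sigma$ generates $\widetilde H_d(S_\sigma)$. The outer face maps give
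\[
d_0z_\sigma=\sum_\rho z_{\sigma/\rho},\qquad d_dz_\sigma=\sum_\tau z_\tau .
\]
So $[\sigma]\mapsto z_\sigma$ is a chain map from $L\otimes\Lambda$ to the normalized chains of the simplicial set $\pi_0X$.

The order of a finite subgroup of $GL_d(\Z)$ has no prime factor greater than $d+1$, so it is invertible in $\Lambda$ for $d\le n+1$. Hence $\pi_0X^{n+1}$ has the same $\Lambda$-homology as $X^{n+1}$. For the same reason, its $d$th filtration quotient has homology only in degree $d$, where it is the sum of the coinvariants of the orientation characters. That sum is $L_d\otimes\Lambda$. So our chain map, restricted to $L_{\le n+1}\otimes\Lambda$, is a quasi-isomorphism onto the chains of $\pi_0X^{n+1}$.
\end{proof}

Products of cones make $L$ a commutative differential graded algebra. Let $L^{\mathrm{ind}}$ be the quotient of $L_{>0}\otimes\Q$ by the products of two nonzero cones. It is spanned by the indecomposable oriented lattice cones.

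\begin{cor}\label{cor:complex}
For all $n\ge0$ we have $H_{n+1}(L^{\mathrm{ind}})\cong K_n(\Z)\otimes\Q$. The algebra $H_*(L\otimes\Q)$ is free graded-commutative on one generator in each of the degrees $1,6,10,14,\dots$. The group $H_{23}(L)$ has an element of order $691$.
\end{cor}

\begin{proof}
The chain $z_{\sigma\times\sigma'}$ is the shuffle product of $z_\sigma$ and $z_{\sigma'}$. So $H_*(L\otimes\Q)$ is the rational Pontryagin algebra of the connected infinite loop space $|S(\Z)|$. This algebra is free graded-commutative on the groups $\pi_{n+1}\otimes\Q=K_n(\Z)\otimes\Q$. By Borel's theorem~\cite{Bo}, these have dimension one for $n=0,5,9,13,\dots$ and vanish otherwise.

The projection of a lattice cone onto a direct factor fixes or kills each ray. Any two such projections therefore commute, so every lattice cone is uniquely a product of indecomposable ones. Thus $L\otimes\Q$ is free on $L^{\mathrm{ind}}$ as a graded-commutative algebra. Choosing cycles that represent free generators of its homology gives a quasi-isomorphism to it from a free algebra with zero differential. A quasi-isomorphism between connected free algebras induces a quasi-isomorphism on indecomposables, which proves the first claim.

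Finally, let $p=691$. We have $\pi_{23}|S(\Z)|=K_{22}(\Z)\cong\Z/p$; see~\cite[\S VI.10]{We}. The homotopy groups of an infinite loop space are direct summands of its stable homotopy groups. The stable Hurewicz map is a $p$-local isomorphism in degrees below $2p-3$. Hence $H_{23}(|S(\Z)|)$ has an element of order $p$. Since $p$ does not divide $25!$, Theorem~\ref{thm:complex} gives such an element in $H_{23}(L)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOORS} J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli and C.~I. Scheimbauer, \emph{The edgewise subdivision criterion for $2$-Segal objects}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{BV} N.~Berline and M.~Vergne, \emph{Local Euler--Maclaurin formula for polytopes}, Mosc. Math. J. 7 (2007).

\bibitem{Bo} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974).

\bibitem{BCGP} F.~Brown, M.~Chan, S.~Galatius and S.~Payne, \emph{Hopf algebras in the cohomology of $\mathcal A_g$, $\mathrm{GL}_n(\Z)$, and $\mathrm{SL}_n(\Z)$}, arXiv:2405.11528.

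\bibitem{BBZ} J.~Bruce, J.~Bucciarelli and B.~Zacovic, \emph{Explorations of matroid complexes}, arXiv:2605.24695.

\bibitem{BG} W.~Bruns and J.~Gubeladze, \emph{Polytopes and K-theory}, arXiv:math/0405438.

\bibitem{CZ} J.~A. Campbell and I.~Zakharevich, \emph{Hilbert's third problem and a conjecture of Goncharov}, Adv. Math. 451 (2024).

\bibitem{DV} A.~Djament and C.~Vespa, \emph{Sur l'homologie des groupes orthogonaux et symplectiques \`a coefficients tordus}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 43 (2010).

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem{EJS} C.~Eppolito, J.~Jun and M.~Szczesny, \emph{Proto-exact categories of matroids, Hall algebras, and K-theory}, Math. Z. 296 (2020).

\bibitem{GKT1} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: basic theory}, Adv. Math. 331 (2018).

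\bibitem{GKT2} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion II: completeness, length filtration, and finiteness}, Adv. Math. 333 (2018).

\bibitem{GPZ} L.~Guo, S.~Paycha and B.~Zhang, \emph{Algebraic Birkhoff factorization and the Euler--Maclaurin formula on cones}, Duke Math. J. 166 (2017).

\bibitem{HK} P.~Hackney and J.~Kock, \emph{Culf maps and edgewise subdivision}, with an appendix coauthored with J.~Steinebrunner, arXiv:2210.11191.

\bibitem{HW} C.~Haesemeyer and C.~A. Weibel, \emph{K-theory of matroids and monoid schemes}, arXiv:2609.19497.

\bibitem{HSS} M.~Hovey, B.~Shipley and J.~Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc. 13 (2000).

\bibitem{HRS} B.~Huber, J.~Rambau and F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. 2 (2000).

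\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{PW} P.~Patzt and T.~Willwacher, \emph{The graph complex and the homology of the general linear groups revisited}, arXiv:2610.12263.

\bibitem{Q} D.~Quillen, \emph{Higher algebraic K-theory I}, in Lecture Notes in Math. 341, Springer, 1973.

\bibitem{RZ} J.~Richter-Gebert and G.~M. Ziegler, \emph{Realization spaces of $4$-polytopes are universal}, Bull. Amer. Math. Soc. 32 (1995).

\bibitem{Se} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973).

\bibitem{Wa} F.~Waldhausen, \emph{Algebraic K-theory of spaces}, in Lecture Notes in Math. 1126, Springer, 1985.

\bibitem{We} C.~A. Weibel, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\bibitem{Wi} T.~Wittich, \emph{$K_1$ of matroids}, arXiv:2610.15551.

\bibitem{Z} G.~M. Ziegler, \emph{Lectures on polytopes}, Grad. Texts in Math. 152, Springer, 1995.

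\end{thebibliography}

\end{document}
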